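\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Allen-Cahn minimizers and the Bakry-Emery tensor]{\bf Allen-Cahn minimizers and 3-manifolds with nonnegative Bakry-Emery Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of G. Liu's theorem on complete 3-manifolds with nonnegative Bakry-Emery Ricci curvature and bounded $f$. A single minimizer of the weighted Allen-Cahn energy replaces the weighted minimal surfaces, so neither geometric measure theory nor a deformation of the metric is needed. The proof also removes the rank assumption from Liu's splitting statement.
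\end{abstract}
\maketitle

\section{\bf Introduction}

A Riemannian manifold $(M,g)$ endowed with a measure $d\mu=e^{-f}dv$, where $f$ is smooth, is called a smooth metric measure space. Its natural Laplacian is $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$, and its natural curvature is the Bakry-Emery Ricci tensor $Ric_f=Ric+\nabla^2f$ of \cite{BE}. The two are linked by the Bochner formula
\begin{equation}\label{bochner}
\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2+\langle\nabla\Delta_fu,\nabla u\rangle+Ric_f(\nabla u,\nabla u).
\end{equation}
When $Ric_f\geq0$ and $f$ is bounded, much of comparison geometry survives, including the Cheeger-Gromoll splitting theorem \cite{Lc}\cite{FLZ} and the volume estimates \cite{WW}\cite{MW}.

In dimension three, the topology of noncompact manifolds with $Ric\geq0$ was determined by means of minimal surfaces. Schoen and Yau \cite{SY} treated $Ric>0$, Anderson and Rodr\'iguez \cite{AR} treated bounded curvature, and Liu \cite{L1} settled the general case. Liu \cite{L2} then turned to $Ric_f\geq0$ with $f$ bounded. The difficult case is that of a nontrivial fundamental group acting on a contractible universal cover. There he constructs weighted area-minimizing boundaries, forces them through a prescribed point by deforming the metric, and passes to a limit. If $Ric_f$ has rank at least $2$, the limit surfaces form a foliation, and a Liouville theorem for its Jacobi field splits the cover. For constant $f$, Cucinotta, Magnabosco and Semola \cite{CMS} recently found a proof without minimal surfaces. It relies on the structure of $RCD$ blow-downs and on the slicing theorem of Cheeger and Naber.

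The Allen-Cahn equation $\Delta u=u^3-u$ has a parallel rigidity theory. Ambrosio and Cabr\'e \cite{AC} proved De Giorgi's conjecture in $\R^3$ by showing that the energy grows quadratically. Using an inequality that goes back to Sternberg and Zumbrun \cite{SZ}, Farina, Mari and Valdinoci \cite{FMV} showed that a complete manifold with $Ric\geq0$ splits if it carries a nonconstant stable solution with such growth. Batista and Santos \cite{BS} extended this to $Ric_f\geq0$. These splitting theorems take the existence of the solution as a hypothesis.

Our observation is that a deck transformation of infinite order always supplies such a solution in dimension three. The unit normal to its level sets is then a parallel vector field on the whole universal cover. This proves Liu's theorem, without the rank assumption (Theorem \ref{main} below). We have not found this use of the Allen-Cahn equation in the literature. The difficult case now requires only the Bochner formula, a volume estimate, the direct method and standard interior elliptic theory \cite{GT}. The remaining cases follow from classical theorems, as they do in \cite{L2}.

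The paper is arranged as follows. Section 2 contains the second variation formula, and section 3 derives the splitting from it. These two sections present known arguments, with full proofs. In section 4 we construct the minimizer. The theorem on 3-manifolds is stated and proved in section 5.

All manifolds are connected and without boundary. In sections 2--4, $(X,g,e^{-f}dv)$ is a complete smooth metric measure space of any dimension, $p\in X$ is fixed, and $B_r=B_p(r)$. Integrals over subsets of $X$ are taken with respect to $\mu$.

\section{\bf Second variation of the weighted Allen-Cahn energy}

Let $W(s)=\frac14(1-s^2)^2$. For $\Omega\subset X$, put
$$E(u,\Omega)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big).$$

\begin{definition}
A $C^1$ function $u:X\to[-1,1]$ is a \emph{minimizer} if $E(u,K)\leq E(u+\xi,K)$ for every compact set $K$ and every Lipschitz function $\xi$ supported in $K$.
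\end{definition}

The first variation shows that a minimizer solves
\begin{equation}\label{AC}
\Delta_fu=W'(u),
\end{equation}
so it is smooth. The second variation shows that the symmetric form
$$Q(\xi,\zeta)=\int_X\big(\langle\nabla\xi,\nabla\zeta\rangle+W''(u)\xi\zeta\big)$$
is positive semidefinite on compactly supported Lipschitz functions. The next identity is the weighted form of the Sternberg-Zumbrun computation; compare \cite{SZ}\cite{FMV}\cite{BS}.

\begin{prop}\label{second}
Let $u$ be a minimizer, let $w=|\nabla u|$, and set
$$G=|\nabla^2u|^2-|\nabla w|^2+Ric_f(\nabla u,\nabla u).$$
Then for every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{identity}
Q(w\varphi,w\varphi)+\int_XG\varphi^2=\int_Xw^2|\nabla\varphi|^2.
\end{equation}
\end{prop}
\begin{proof}
The function $w$ is locally Lipschitz and $w^2$ is smooth. Expanding and integrating by parts,
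\begin{align*}
\int_X|\nabla(w\varphi)|^2&=\int_X\Big(w^2|\nabla\varphi|^2+\varphi^2|\nabla w|^2+\frac12\langle\nabla w^2,\nabla\varphi^2\rangle\Big)\\
&=\int_Xw^2|\nabla\varphi|^2+\int_X\varphi^2\Big(|\nabla w|^2-\frac12\Delta_fw^2\Big).
\end{align*}
By \eqref{bochner} and \eqref{AC}, $\frac12\Delta_fw^2-|\nabla w|^2=G+W''(u)w^2$ almost everywhere. Substituting gives \eqref{identity}.
\end{proof}

\section{\bf An application to splitting}

We begin with the standard energy bound for minimizers; see \cite{AAC} for the Euclidean case.

\begin{lemma}\label{energy}
If $u$ is a minimizer, then $E(u,B_r)\leq3\mu(B_{r+1}\setminus B_r)$ for all $r>0$.
\end{lemma}
\begin{proof}
Choose a $2$-Lipschitz function $\psi:X\to[-1,1]$ equal to $1$ on $B_r$ and to $-1$ outside $B_{r+1}$. Let $\Omega=\{u<\psi\}\subset B_{r+1}$. Comparing $u$ with $\max(u,\psi)$ gives
$$E(u,\Omega)\leq E(\psi,\Omega)\leq\big(2+\tfrac14\big)\mu(B_{r+1}\setminus B_r).$$
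On $B_r\setminus\Omega$ we have $u=1$ and hence $\nabla u=0$, so this set carries no energy.
\end{proof}

Apart from its first paragraph, the next proof is a version of the argument for \cite[Theorem 1]{FMV} and \cite[Theorem 1.2]{BS}.

\begin{prop}\label{split}
Suppose that $X$ is simply connected, that $Ric_f\geq0$, and that for some constant $C$,
\begin{equation}\label{growth}
\mu(B_{r+1}\setminus B_r)\leq Cr^2\qquad\text{for all }r\geq1.
\end{equation}
If there is a minimizer $u$ which vanishes at some point, then $X$ is isometric to a product $\Sigma\times\R$.
\end{prop}
\begin{proof}
First, $u$ is not constant. Otherwise $u\equiv0$, and Lemma \ref{energy} gives $\mu(B_{r+1})\geq\frac{13}{12}\mu(B_r)$ for all $r$. This exponential growth contradicts \eqref{growth}.

By Lemma \ref{energy} and \eqref{growth}, $w=|\nabla u|$ satisfies $\int_{B_r}w^2\leq6Cr^2$ for $r\geq1$. For an integer $k\geq1$, let $\varphi_k$ be equal to $1$ on $B_{e^k}$, to $0$ outside $B_{e^{2k}}$, and to $2-\frac1k\log d(p,\cdot)$ in between. Then
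$$\int_Xw^2|\nabla\varphi_k|^2\leq\sum_{i=k}^{2k-1}\frac{1}{k^2e^{2i}}\int_{B_{e^{i+1}}}w^2\leq\frac{6Ce^2}{k}.$$
Since $|\nabla w|\leq|\nabla^2u|$ almost everywhere and $Ric_f\geq0$, we have $G\geq0$. Thus both terms on the left of \eqref{identity} are nonnegative. Taking $\varphi=\varphi_k$ and letting $k\to\infty$, we obtain
$$G=0\ \text{ almost everywhere},\qquad Q(w\varphi_k,w\varphi_k)\to0.$$

Let $\xi\in C_c^\infty(X)$. For large $k$, $\varphi_k=1$ near the support of $\xi$, so the Cauchy-Schwarz inequality for $Q$ gives
$$Q(w,\xi)^2=Q(w\varphi_k,\xi)^2\leq Q(w\varphi_k,w\varphi_k)\,Q(\xi,\xi)\to0.$$
Hence $w$ is a weak, and therefore smooth, solution of $\Delta_fw=W''(u)w$. As $w\geq0$ and $w\not\equiv0$, the strong maximum principle gives $w>0$ on $X$.

So $\nu=\nabla u/w$ is a smooth unit vector field on $X$. Differentiating $\nabla u=w\nu$ and using $\langle\nabla\nu,\nu\rangle=0$, we find $|\nabla^2u|^2=|\nabla w|^2+w^2|\nabla\nu|^2$. Therefore
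$$0=G=w^2\big(|\nabla\nu|^2+Ric_f(\nu,\nu)\big),$$
and $\nu$ is parallel. Since $X$ is simply connected, $\nu=\nabla t$ for some function $t$. Since $X$ is complete, the flow of $\nu$ defines an isometry from $\{t=0\}\times\R$ onto $X$.
\end{proof}

\section{\bf Existence of a minimizer}

The constants $\pm1$ are always minimizers, and the task is to keep a limit of approximate minimizers from being one of them. We force a change of sign near an orbit and bring the zero back to a fixed ball by a deck transformation. This imitates the way minimal surfaces are kept from escaping in \cite{SY}\cite{An}\cite{L2}. It is also close in spirit to the construction of heteroclinic minimizers in periodic media \cite{Ba}\cite{RS}. No curvature assumption is needed.

\begin{prop}\label{exist}
Let $X$ be the universal cover of a complete smooth metric measure space, with the lifted metric and weight. If there is a deck transformation $\gamma$ of infinite order, then $X$ carries a minimizer which vanishes at some point.
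\end{prop}
\begin{proof}
The manifold $X/\langle\gamma\rangle$ has fundamental group $\Z$, so it has a closed $1$-form with period $1$ along the generator. A primitive of its lift is a smooth function $\theta$ on $X$ with $\theta\circ\gamma=\theta+1$. Define
$$h=\max\{-1,\min\{\theta,1\}\},\qquad T_j=\bigcup_{k\in\Z}\gamma^k(B_j).$$
Since $\theta$ is bounded on $B_j$, we have $h=1$ on $\gamma^k(B_j)$ and $h=-1$ on $\gamma^{-k}(B_j)$ for all large $k$. This has two consequences. First, $E(h,T_j)<\infty$. Second, both $T_j\cap\{h=1\}$ and $T_j\cap\{h=-1\}$ have infinite measure, because the balls $\gamma^k(B_j)$ have equal measure and leave every compact set as $|k|\to\infty$. Fix an integer $a>d(p,\gamma p)$, so that $T_a$ is connected.

For each integer $j\geq a$, minimize
$$F_j(v)=E(v,T_j)+\frac1j\int_{T_j}(v-h)^2$$
over all $v$ with $v-h\in W^{1,2}(T_j,\mu)$. No boundary condition is imposed. The infimum is finite because $F_j(h)<\infty$. Truncation at $\pm1$ does not increase $F_j$, and $v-h$ is bounded in $W^{1,2}$ along a minimizing sequence. Along a subsequence, $v-h$ converges weakly and, by Rellich's theorem on compact subsets, almost everywhere. By weak lower semicontinuity and Fatou's lemma, the infimum is attained at some $u_j$ with $|u_j|\leq1$. This function is a weak solution of
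$$\Delta_fu_j=W'(u_j)+\frac2j(u_j-h)\qquad\text{in }T_j.$$
The right side is at most $5$ in absolute value, so $u_j\in C^{1,1/2}_{loc}(T_j)$.

Since $u_j-h\in L^2(T_j)$, the function $u_j$ cannot be nonpositive on all of $T_a\cap\{h=1\}$, nor nonnegative on all of $T_a\cap\{h=-1\}$. As $T_a$ is connected, $u_j$ has a zero in $\gamma^{k_j}(B_a)$ for some $k_j\in\Z$. Put $v_j=u_j\circ\gamma^{k_j}$. Since $\gamma$ preserves $g$, $f$ and $T_j$,
$$|v_j|\leq1\ \text{ and }\ |\Delta_fv_j|\leq5\ \text{ on }B_j,\qquad v_j\text{ has a zero in }B_a.$$
By the interior $C^{1,1/2}$ estimate, a subsequence converges in $C^1_{loc}(X)$ to a function $u:X\to[-1,1]$ with a zero in $\overline{B_a}$.

Finally, let $\xi$ be Lipschitz and supported in a compact set $K$. Once $K\subset B_j$, the inequality $F_j(u_j)\leq F_j(u_j+\xi\circ\gamma^{-k_j})$ gives
$$E(v_j,K)\leq E(v_j+\xi,K)+\frac1j\big(2+\sup|\xi|\big)^2\mu(K).$$
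Letting $j\to\infty$ shows that $u$ is a minimizer.
\end{proof}

\section{\bf Application to 3-manifolds with $Ric_f\geq0$}

The dimension enters the analysis only through \eqref{growth}. This estimate is known \cite{WW}\cite{MW}, and we include the usual proof.

\begin{lemma}\label{volume}
If $X$ is a complete 3-manifold with $Ric_f\geq0$ and $|f|\leq A$, then \eqref{growth} holds.
\end{lemma}
\begin{proof}
Work along a unit speed geodesic from $p$, before its cut point. Let $J(r)$ be the Riemannian volume density in polar coordinates and let $m=J'/J$. The Riccati inequality gives $m'+\frac12m^2\leq-Ric(\partial_r,\partial_r)\leq f''$. Hence
$$(r^2m)'\leq2rm-\tfrac12r^2m^2+r^2f''\leq2+r^2f''.$$
Let $\bar f(r)=\frac1r\int_0^rf(s)\,ds$. Integrating from $0$ to $r$, with two integrations by parts in the last term, we get
$$m-f'\leq\frac2r-\frac{2f}{r}+\frac{2}{r^2}\int_0^rf(s)\,ds=\frac2r-2\bar f\,'.$$
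So $r^{-2}Je^{-f+2\bar f}$ is nonincreasing, with limit $e^{f(p)}$ at $r=0$. Thus $Je^{-f}\leq e^{3A}r^2$, and $\mu(B_{r+1}\setminus B_r)\leq4\pi e^{3A}(r+1)^2$.
\end{proof}

For covers with more than one end we use the classical splitting theorem; see also \cite{FLZ}\cite{WW}.

\begin{theorem}[Lichnerowicz \cite{Lc}]\label{lich}
A complete smooth metric measure space with $Ric_f\geq0$ and $f$ bounded which contains a line is isometric to a product $\Sigma\times\R$.
\end{theorem}

We can now prove Theorem 3 of \cite{L2}. In that paper, the splitting for a noncompact, noncontractible $M$ is obtained under the further assumption that $Ric_f$ has rank at least $2$ everywhere. We do not need this assumption.

\begin{theorem}\label{main}
Let $(M^3,g,e^{-f}dv)$ be complete, with $f$ bounded and $Ric_f\geq0$.
\begin{itemize}
\item For noncompact $M$, either $M$ is contractible or its universal cover is isometric to a product $\Sigma\times\R$. In particular, $M$ is contractible if $Ric_f>0$ at some point.
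\item For compact $M$, either $M$ is a quotient of $\mathbb S^3$ or its universal cover is isometric to a product $\Sigma\times\R$.
\end{itemize}
Whenever the universal cover splits, $f$ is constant along the $\R$ factor, $\Sigma$ is conformal to $\mathbb S^2$ or $\mathbb C$, and every point of $M$ lies on a complete immersed totally geodesic surface whose unit normal $n$ satisfies $Ric_f(n,n)=0$.
\end{theorem}
\begin{proof}
Let $X$ be the universal cover of $M$. If $X$ is compact, it is diffeomorphic to $\mathbb S^3$ by Perelman's solution of the Poincar\'e conjecture \cite{MT}. If $X$ has at least two ends, it contains a line and splits by Theorem \ref{lich}.

Suppose that $X$ has exactly one end. We recall the topological reduction of \cite{SY}. With integer coefficients and $K$ ranging over compact sets, there is an exact sequence
$$H^0(X)\to\varinjlim H^0(X\setminus K)\to H^1_c(X)\to H^1(X)=0.$$
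The first map is onto because there is only one end. By Poincar\'e duality, $H_2(X)\cong H^1_c(X)=0$. Also $H_i(X)=0$ for $i\geq3$, as $X$ is noncompact. By the theorems of Hurewicz and Whitehead, $X$ is contractible. Thus $M$ is a finite dimensional aspherical space, so $\pi_1(M)$ is torsion free \cite[Proposition 2.45]{Ha}.

If $\pi_1(M)$ is trivial, then $M=X$ is noncompact and contractible. Otherwise there is a deck transformation of infinite order, and Proposition \ref{exist} gives a minimizer on $X$ with a zero. By Lemma \ref{volume} and Proposition \ref{split}, $X$ splits. This proves both dichotomies.

Now let $X=\Sigma\times\R$, with coordinate $t$ on $\R$. Since $Ric(\partial_t,\partial_t)=0$, we have $\partial_t^2f=Ric_f(\partial_t,\partial_t)\geq0$. A bounded convex function on $\R$ is constant, so $f$ is independent of $t$ and $Ric_f(\partial_t,\partial_t)=0$. The slices $\Sigma\times\{t\}$ therefore project to the required totally geodesic surfaces, and $Ric_f$ is nowhere positive definite.

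For the conformal type we argue as in \cite{L2}. The trace of $Ric_f\geq0$ over $\Sigma$ gives $2K_\Sigma+\Delta_\Sigma f\geq0$. So the metric $e^{-f}g_\Sigma$, which is complete because $f$ is bounded, has Gaussian curvature $e^f(K_\Sigma+\frac12\Delta_\Sigma f)\geq0$. Its area growth is thus at most quadratic, and a complete manifold with such growth has no nonconstant positive harmonic function \cite[Corollary 1]{CY}. Hence $\Sigma$ is not conformal to the disk. Since $\Sigma$ is simply connected, the uniformization theorem finishes the proof.
\end{proof}

\begin{remark}
Some restriction on $f$ is necessary. Liu \cite[Remark 1]{L2} observes that $\mathbb S^2\times\R$, with the metric $dt^2+e^tg_{\mathbb S^2}$ and $f=t^2$, has $Ric_f>0$. In our proof of the splitting for one-ended covers, the bound on $f$ is used only to obtain \eqref{growth}.
\end{remark}

\end{document}
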